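\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\PM}{PM}
\DeclareMathOperator{\Cut}{Cut}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Monotone Projection Lower Bounds by Cutting and Pasting Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grochow (Theory of Computing, 2017) proved that, over any totally ordered
semi-ring, writing the Hamiltonian Cycle polynomial as a monotone affine
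projection of the permanent requires blow-up $2^{\Omega(n)}$. His proof rests
on Rothvoss's lower bound for extended formulations of the matching polytope.
We give an elementary, self-contained proof that uses no polytopes. It
consists of one observation about closed walks, a count of permutations, and
a gadget with three vertices per node. The same observation yields:
\begin{enumerate}
\item elementary proofs of Grochow's other two $2^{\Omega(n)}$ bounds, for the
perfect matching polynomial and for the cut polynomials;
\item a $2^{\Omega(n)}$ bound for $1+\perm_n$, which cannot be obtained from
the extension complexity of its Newton polytope.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}

The permanent and the Hamiltonian Cycle polynomial,
\[
\perm_n=\sum_{\sigma\in S_n}\prod_{i=1}^n x_{i,\sigma(i)}
\qquad\text{and}\qquad
\HC_n=\sum_{\text{$n$-cycles }\sigma}\ \prod_{i=1}^n x_{i,\sigma(i)}\,,
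\]
are both $\mathsf{VNP}$-complete over the reals~\cite{valiant}, so each is a
projection of a polynomially larger instance of the other. Jukna~\cite{jukna}
asked whether $\HC_n$ can be obtained from the permanent in this way without
negative constants. Such a reduction would have carried the monotone circuit
lower bounds for cliques over to bipartite matching. (An exponential bound for
bipartite matching has since been proved directly~\cite{CGRSS}.)

Grochow~\cite[Theorem~4.2]{grochow} showed that the answer is no: if $\HC_n$
is a monotone affine projection of $\perm_m$, over any totally ordered
semi-ring, then $m\ge 2^{\Omega(n)}$. He proved the same for the perfect
matching polynomial and for B\"urgisser's cut polynomials~\cite{burgisser},
\[
\PM_{2n}=\sum_{\substack{M\text{ a perfect}\\ \text{matching of }K_{2n}}}\
\prod_{e\in M}x_e
\qquad\text{and}\qquad
\Cut^q_n=\sum_{A\subseteq[n]}\ \prod_{i\in A,\,j\notin A}x_{ij}^{q-1}
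\quad(q\ge2)\,.
\]
His method, applied to further polynomials by Mahajan and Saurabh~\cite{MS},
turns a monotone projection into an extended formulation of the Newton
polytope. That step is short, and the difficulty lies in the polyhedral lower
bounds it invokes. For cuts the bound is due to Fiorini, Massar, Pokutta,
Tiwary, and de Wolf~\cite{FMPTW}, and Kaibel and Weltge~\cite{KW} found a
short proof of it; but for Hamiltonian cycles that route gives only
$2^{\Omega(\sqrt n)}$. The full $2^{\Omega(n)}$ comes from Rothvoss's theorem
on the matching polytope~\cite{rothvoss}, whose proof is a delicate measure
estimate for rectangles, together with a reduction of Yannakakis~\cite{yan}.
Rothvoss's theorem has been reproved and extended by information-theoretic
methods~\cite{BP,sinha}. We know of no earlier proof of Grochow's theorem that
avoids it.

In this note we prove all three bounds from scratch. Suppose that
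$f=\perm(A)$, where $A$ is an $m\times m$ matrix of non-negative affine forms,
and that $f$ has a \emph{non-zero constant term}. We may then permute the
columns so that the digraph of $A$ has a constant loop at every vertex. Now
every single cycle extends to a cycle cover, so it spells a monomial of $f$,
and every closed walk spells a product of monomials of $f$. Cut a cycle in two
at vertices $u$ and $v$. There are only $m^2$ choices of $(u,v)$, and two
cycles with the same choice can exchange halves to form a closed walk. For
$f=1+\HC_n$ this walk has degree $n$, so it spells a single Hamiltonian cycle.
Hence one pair $(u,v)$ serves at most $\lfloor n/2\rfloor!\,\lceil n/2\rceil!$
of the $(n-1)!$ Hamiltonian cycles. Finally, $1+\HC_n$ is a projection of
$\HC_{3n}$. This is the whole proof of the main theorem
(Theorem~\ref{thm:HC}).

The individual ingredients are old. Passing from a perfect matching to the
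digraph of its alternating cycles is standard in matching theory. Counting the
monomials that can pass through one bottleneck is the classical way to bound
monotone circuits~\cite{JS} and branching programs~\cite{nisan}. The closest
earlier argument is that of Fiorini and Pashkovich~\cite{FP}, who recombine
paths through a common node, with essentially the same count, to bound
\emph{uncapacitated} flow formulations of the matching and TSP polytopes.
Their bounds do not apply to projections of the permanent, since bipartite
matchings are capacitated flows; indeed, that separation is the basis of their
results. Our gadget is adapted from Karp's reduction of directed to undirected
Hamiltonicity~\cite{karp}. What we add is the use of a constant term to remove
the capacities, and the counting arguments for matchings and cuts.

\begin{remark}
As in~\cite{grochow}, all statements concern formal polynomials, not the
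functions they compute. Our argument is specific to the permanent, and does
not reprove any lower bound on extension complexity.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

A \emph{totally ordered semi-ring} is a commutative semi-ring with $0\neq1$
and a total order in which $a\le b$ implies $a+c\le b+c$ for all $c$, and
$ac\le bc$ for all $c\ge0$. Examples are $\R$, the Boolean semi-ring
$\B=(\{0,1\},\vee,\wedge)$, and the tropical semi-ring (ordered with its zero,
$+\infty$, at the bottom, so that every constant is non-negative). A
polynomial $f$ is a \emph{monotone affine projection} of $\perm_m$ if
$f=\perm(A)$ for an $m\times m$ matrix $A$ whose entries have the form
$c_0+\sum_i c_ix_i$ with all $c_i\ge0$. We also count every \emph{simple}
monotone projection, whose entries are variables or non-negative constants.
The number $m$ is the \emph{blow-up}. Substituting $0$, $1$, or variables for
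the variables of $f$ preserves the blow-up.

Only the presence or absence of each monomial will matter. Over $\R$, one
simply replaces each positive constant by $1\in\B$. The general case needs a
few more lines, because zero divisors are allowed.

\begin{lemma}\label{lem:boolean}
Let $f$ be a non-empty sum of monomials. If $f$ is a monotone affine
projection of $\perm_m$ over some totally ordered semi-ring, then it is one
over $\B$.
\end{lemma}

\begin{proof}
Assume $0<1$,\footnote{If $1<0$, then $c\ge0$ implies $c=1\cdot c\le0\cdot c=0$.
So the only coefficients that occur are $0$ and the sums $1+\dots+1\le1<0$,
and sending these sums to $1$ is the required homomorphism.} so that the
non-negative elements form a semi-ring. Send its nilpotent elements to
$0\in\B$ and the others to $1\in\B$. Let $0\le a\le b$, and note that $a$ is
nilpotent if $b$ is. Since $a^2\le ab$, the product $ab$ is nilpotent exactly
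when $a$ is. Since $b\le a+b\le(1+1)b$, the sum $a+b$ is nilpotent exactly
when $b$ is. So the map is a homomorphism, and we apply it to the coefficients
in $f=\perm(A)$.
\end{proof}

From now on we work over $\B$, where a polynomial is just a set of monomials
(with $x^2\ne x$). When the variables are indexed by edges, we view a monomial
as a multigraph.

\begin{definition}
Let $\gen f$ be the set of all products of monomials of $f$, with repetition
allowed. A non-constant monomial of $f$ is \emph{indecomposable} if it is not
a product of two or more non-constant monomials of $f$.
\end{definition}

\section{Main lemma}\label{sec:main}

\begin{lemma}\label{lem:main}
Let $f$ have constant term $1$ and be a monotone affine projection of
$\perm_m$. Then there are sets of monomials $W_{uv}$, for $u,v\in[m]$, with
the following properties.
\begin{enumerate}
\item[(a)] If $\alpha\in W_{uv}$ and $\beta\in W_{vu}$, then
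$\alpha\beta\in\gen f$.
\item[(b)] Each indecomposable monomial of $f$ can be written as a product of
variables $z_1z_2\cdots z_d$ in such an order that, for each $0\le k\le d$,
there are $u,v$ with $z_1\cdots z_k\in W_{uv}$ and
$z_{k+1}\cdots z_d\in W_{vu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=\perm(A)$. Since $f$ has a constant term, we can permute the columns
of $A$ so that every diagonal entry has constant term $1$. Form a directed
multigraph on $[m]$ with one arc from $u$ to $v$ for each term of $A_{uv}$,
labeled by that term (a variable or $1$). The \emph{weight} of a walk or a set
of arcs is the product of its labels. The monomials of $f$ are exactly the
weights of the cycle covers. Every vertex has a loop labeled $1$, so every
cycle extends to a cycle cover of the same weight. Thus \emph{the weight of
every cycle is a monomial of $f$}.

Let $W_{uv}$ be the set of weights of walks from $u$ to $v$ (possibly of
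length zero). A walk from $u$ to $v$ followed by a walk from $v$ to $u$ is a
closed walk, and a closed walk decomposes into cycles. This proves~(a).

An indecomposable monomial is the weight of a cycle cover, and only one cycle
of that cover can have non-constant weight. Go around this cycle from any of
its vertices $u$, and let $z_1,\dots,z_d$ be the variables in the order met.
Taking $v$ to be the vertex reached just after $z_k$ (or $v=u$ if $k=0$)
proves~(b).
\end{proof}

We call a factorization $\mu=\alpha\beta$ with $\alpha\in W_{uv}$ and
$\beta\in W_{vu}$ a \emph{split} of $\mu$ of \emph{type} $(u,v)$. There are
$m^2$ types. By~(a), if $\alpha\beta$ and $\alpha'\beta'$ are splits of the
same type, then $\alpha\beta'$ and $\alpha'\beta$ lie in $\gen f$.

\section{Applications}\label{sec:app}

\subsection{Projection lower bounds}

The theorems below hold over every totally ordered semi-ring. By
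Lemma~\ref{lem:boolean}, it suffices to prove them over $\B$.

\begin{theorem}[Hamiltonian cycles]\label{thm:HC}
Let $N\ge6$ and $n=\lfloor N/3\rfloor$. If $\HC_N$ is a monotone affine
projection of $\perm_m$, then $m\ge 2^{n/2}/n=2^{\Omega(N)}$.
\end{theorem}

\begin{proof}
We first obtain $1+\HC_n$ from $\HC_N$ by substitution. We may assume $N=3n$,
since $\HC_{N-1}$ is obtained from $\HC_N$ by forcing one arc. Take vertices
$a_i,b_i,c_i$ for $i\in[n]$, and give weight $0$ to all arcs except
\[
a_i\leftrightarrow b_i\leftrightarrow c_i\ \text{ (weight $1$)},\qquad
a_i\to c_{i+1}\ \text{ (weight $1$)},\qquad
c_i\to a_j\ \text{ (weight $x_{ij}$, $i\ne j$)},
\]
where $c_{n+1}=c_1$. To visit $b_i$, a Hamiltonian cycle must traverse the
$i$-th triple either forward, as $a_ib_ic_i$, or backward, as $c_ib_ia_i$.
After a forward triple it moves from $c_i$ to some $a_j$, so the next triple
is also forward. Hence all triples are traversed in the same direction. The
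forward cycles contribute $\HC_n$, and the unique backward cycle
contributes~$1$.

Now apply Lemma~\ref{lem:main} to $f=1+\HC_n$. All non-constant monomials of
$f$ have degree $n$. So they are indecomposable, and they are the only
elements of $\gen f$ of degree $n$. Put $k=\lfloor n/2\rfloor$, and for each
of these $(n-1)!$ monomials choose a split $\alpha\beta$ with $\deg\alpha=k$.

Fix one chosen split $\alpha_0\beta_0$, and let $\alpha\beta$ be any chosen
split of the same type. Then $\alpha\beta_0$ lies in $\gen f$ and has degree
$n$, so it is the monomial of a permutation. Thus $\alpha$ matches the $k$
rows of $(x_{ij})$ unused by $\beta_0$ with the $k$ unused columns, which
leaves at most $k!$ possibilities for $\alpha$. In the same way,
$\alpha_0\beta$ is a permutation, which leaves at most $(n-k)!$ possibilities
for $\beta$. Therefore
\[
m^2\ \ge\ \frac{(n-1)!}{k!\,(n-k)!}\ =\ \frac1n\binom nk\ \ge\ \frac{2^n}{n^2}\,.
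\qedhere
\]
\end{proof}

This completes the proof of the main theorem. We turn to the two companion
results. For perfect matchings we create the constant term by setting the
variables of one matching to $1$. The resulting polynomial has monomials of
many degrees, so in place of the degree argument we use the familiar fact that
a perfect matching has an edge leaving every odd set.

\begin{theorem}[Perfect matchings]\label{thm:PM}
If $\PM_{2n}$ is a monotone affine projection of $\perm_m$, then
$m\ge2^{(n-1)/4}$.
\end{theorem}

\begin{proof}
Since $\PM_{2n-2}$ is obtained from $\PM_{2n}$ by forcing one edge, it
suffices to prove $m^2\ge2^{n/2}$ for even $n\ge2$. Name the vertices
$\pm1,\dots,\pm n$, and let $M_0$ be the matching consisting of the pairs
$\{a,-a\}$. Obtain $f$ by setting the variables of $M_0$ to $1$. Its monomials
are the graphs $M\setminus M_0$ for perfect matchings $M$, so it has constant
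term $1$. Every $\gamma\in\gen f$ has the following two properties, for every
vertex $a$.
\begin{enumerate}
\item[(P1)] The vertices $a$ and $-a$ have the same degree in $\gamma$.
\item[(P2)] Let $U$ consist of $-a$ together with some pairs of $M_0$ other
than $\{a,-a\}$. If $\gamma$ has an edge at $a$, then it has an edge
leaving~$U$.
\end{enumerate}
Indeed, (P1) holds for each factor $M\setminus M_0$ of $\gamma$. For (P2),
take a factor $M\setminus M_0$ with an edge at $a$. As $|U|$ is odd, some edge
of $M$ leaves $U$. The only edge of $M_0$ leaving $U$ is $\{a,-a\}$, which is
not in $M$.

\smallskip\noindent\emph{The monomials to be split.}
Let $h=(h_1,\dots,h_n)$ range over the $2^nn!$ signed permutations of $[n]$.
Let $\mu_h$ be the monomial of $f$ with edges $e_i=\{-h_i,h_{i+1}\}$, indices
modulo $n$. By (P1), a monomial of $f$ that divides $\mu_h$ and contains
$e_{i-1}$ also contains $e_i$, so $\mu_h$ is indecomposable. For each $h$, use
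Lemma~\ref{lem:main} to choose a split $\mu_h=\alpha_h\beta_h$ into two halves
of degree $n/2$. Call the edges of $\alpha_h$ \emph{red} and those of
$\beta_h$ \emph{blue}. Exchanging the halves (and $u$ with $v$) if necessary,
we may assume that $e_n$ is red. Call a position $i\in[n]$ \emph{red} or
\emph{blue} if $e_{i-1}$ and $e_i$ both have that color, and \emph{mixed}
otherwise. As there are equally many red and blue edges, there are equally
many red and blue positions.

Fix a type, and let $H$ be the set of those $h$ whose split has this type. We
will attach to the members of $H$ pairwise disjoint sets of at least $2^{n/2}$
signed permutations each. This gives $|H|\le2^{-n/2}\cdot2^nn!$, and hence
$m^2\ge2^{n/2}$.

\smallskip\noindent\emph{Blocks and flips.}
Given $h\in H$, partition the positions into \emph{blocks}. Each mixed
position is a block by itself. Then repeatedly take the leftmost red and blue
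positions that are consecutive among the positions not yet used, and make them
a block. This produces at least $n/2$ blocks, which depend only on the
sequence of colors. They do not cross: the positions strictly between the two
members of a block form a union of blocks. To \emph{flip} a block $\{i,j\}$,
where $i\le j$, is to replace $h_i$ by $-h_j$ and $h_j$ by $-h_i$
simultaneously. Let $C(h)$ be the set of signed permutations obtained from $h$
by flipping any set of its blocks. Then $|C(h)|\ge2^{n/2}$.

\begin{claim}
If $h,h'\in H$ and $C(h)\cap C(h')\neq\emptyset$, then $h=h'$.
\end{claim}

Let $T$ be the set of $a\in[n]$ such that $a$ and $-a$ have different degrees
in $\alpha_h$. Applying (P1) to $\alpha_h\beta_{h'}$ and to
$\alpha_{h'}\beta_{h'}$ shows that $\alpha_{h'}$ defines the same set $T$. The
mixed positions of $h$ are those with $|h_i|\in T$, and flips preserve this
set of positions. The same holds for $h'$. So $h$ and $h'$ have the same mixed
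positions. Since the last edge of each is red, they have the same colors, and
hence the same blocks. Thus $h'$ is obtained from $h$ by flipping a set of
blocks.

Suppose that this set is non-empty, and choose in it a block $\{i,j\}$,
$i\le j$, with $j-i$ minimal. Put $a=h_i$, and write $e'_l$ for the edges of
$\mu_{h'}$. Then $h'_j=-a$, and $h'_l=h_l$ for $i<l<j$, because blocks do not
cross. Say that $e_{i-1}$ is red; otherwise exchange the roles of the two
colors in what follows. Let $\gamma\in\gen f$ consist of the red edges of
$\mu_h$ and the blue edges of $\mu_{h'}$. It contains $e_{i-1}$, an edge
at~$a$.

If $i=j$, the edge of $\mu_h$ at $-a$ is $e_i$, which is blue, and the edge of
$\mu_{h'}$ at $-a$ is $e'_{i-1}$, which is red. So $\gamma$ has no edge at
$-a$, contrary to (P1). If $i<j$, then position $i$ is red and position $j$ is
blue. Consider
\[
U=\{-h_i\}\cup\{\pm h_l: i<l<j\}=\{\pm h'_l:i<l<j\}\cup\{h'_j\}\,.
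\]
The only edge of $\mu_h$ leaving $U$ is $e_{j-1}$, which is blue. The only
edge of $\mu_{h'}$ leaving $U$ is $e'_i$, which is red. So no edge of $\gamma$
leaves $U$, contrary to (P2). This proves the claim, and the theorem.
\end{proof}

The cut polynomials already have a constant term, from $A=\emptyset$.

\begin{theorem}[Cuts]\label{thm:cut}
Let $q,n\ge2$. If $\Cut^q_n$ is a monotone affine projection of $\perm_m$,
then $m\ge2^{n/8-1}$.
\end{theorem}

\begin{proof}
Identify $x_{ij}$ with $x_{ji}$, call the resulting polynomial $f$, and put
$r=q-1$. Let $\mu_A$ be the monomial of the cut defined by $A$. A non-empty
cut of $K_n$ is a connected spanning subgraph, so it shares an edge with every
non-empty cut. A product of two non-constant monomials of $f$ therefore has an
exponent $2r$. Hence $\mu_A$ is indecomposable whenever
$\emptyset\ne A\ne[n]$.

For each such $A$, order the variables of $\mu_A$ as in
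Lemma~\ref{lem:main}(b). Choose the split $\alpha_A\beta_A$ in which
$\alpha_A$ is the longest prefix touching fewer than $n/2$ vertices. Then
$\alpha_A$ touches at least $n/2-2$ vertices.

We claim that the type determines $\alpha_A$. A cut contains zero or two edges
of each triangle, so in any element of $\gen f$ the three exponents on a
triangle sum to a multiple of $2r$. If $A$ and $B$ have splits of the same
type, this applies to both $\alpha_A\beta_B$ and $\alpha_B\beta_B$. So
$\alpha_A$ and $\alpha_B$ have the same sum modulo $2r$ on every triangle.
Some vertex $w$ is touched by neither of them. For $i,j\ne w$, the triangle
$ijw$ shows that the exponents of $x_{ij}$ in $\alpha_A$ and $\alpha_B$ agree
modulo $2r$. Both are at most $r$, so they are equal, and $\alpha_A=\alpha_B$.

A graph on $[n]$ with $s\ge n/2-2$ non-isolated vertices has at most
$n-s/2\le3n/4+1$ components. If all its edges are cut by $A$, there are at
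most two choices for the restriction of $A$ to each component. So each type
accounts for at most $2^{3n/4+1}$ sets $A$, and
$m^2\,2^{3n/4+1}\ge2^n-2\ge2^{n-1}$.
\end{proof}

\subsection{A bound beyond extension complexity}

The count in Theorem~\ref{thm:HC} used only that the monomials of $\HC_n$ are
permutations, and that there are many of them. It therefore applies to the
permanent itself.

\begin{corollary}\label{cor:plusone}
Over any totally ordered semi-ring, if $1+\perm_n$ is a monotone affine
projection of $\perm_m$, then $m^2\ge\binom n{\lfloor n/2\rfloor}$.
\end{corollary}

\begin{proof}
Repeat the last two paragraphs of the proof of Theorem~\ref{thm:HC} with
$f=1+\perm_n$, which has $n!$ non-constant monomials in place of $(n-1)!$.
\end{proof}

Thus the polynomial-size monotone projections of the permanent are not closed
under adding a constant. The Newton polytope of $1+\perm_n$ is a pyramid over
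the bipartite perfect matching polytope, so it has at most $n^2+1$ facets. No
lower bound on its extension complexity could give
Corollary~\ref{cor:plusone}.

\section{Open questions}\label{sec:open}

We have not tried to optimize the constants in the exponents.

\begin{open}
What is the least blow-up of a monotone affine projection from the permanent
to $\HC_n$, or to $\PM_{2n}$, up to subexponential factors?
\end{open}

Grochow~\cite{grochow} asks whether his bounds extend to projections that are
only required to be correct on $\{0,1\}$ inputs. Our proofs rely on exponents,
which lose their meaning once $x^2=x$, and as a Boolean function $1+\HC_n$ is
constant. For agreement of \emph{real} values on $\{0,1\}$ inputs, however, a
constant term remains visible, which suggests the following test case.

\begin{open}
Can a polynomial-size monotone projection of the permanent over $\R$ agree
with $1+\perm_n$ on all $\{0,1\}$ inputs?
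\end{open}

\end{document}
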